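# Sum-product estimates in positive characteristic from a one-variable Wronskian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the sum-product theorem of Roche-Newton, Rudnev and Shkredov, including its energy form. The proof uses one dimension count and one Wronskian of polynomials in a single variable. It quotes no incidence theorem, and it uses neither Bézout's theorem, nor resultants, nor factorization into irreducibles. In every field of characteristic $p$, it gives $\max(|A\pm A|,|AA|)\ge \frac13|A|^{5/4}$ for $|A|\le p^{2/3}$.

## 1. Introduction

Let $F$ be a field of characteristic $p$, with $p=\infty$ in characteristic zero. The sets $A,B,C\subset F$ are finite and nonempty. We write
$$A:A=\{a/b: a,b\in A,\ b\neq0\},$$
and $\mathsf E(A,C)$ for the number of solutions of $a+c=a'+c'$ with $a,a'\in A$ and $c,c'\in C$. The symbols $\ll$ and $\gg$ hide absolute constants.

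The main theorem of Roche-Newton, Rudnev and Shkredov [RRS, Theorem 6] states the following for odd $p$.

**(a)** If $|A|<p^{5/8}$, then
$$\max(|A\pm A|,|AA|)\gg|A|^{6/5}\quad\text{and}\quad \max(|A\pm A|,|A:A|)\gg|A|^{6/5}.$$

**(b)** If $|A||B||BC|\ll p^2$ and $M=\max(|A|,|BC|)$, then
$$\mathsf E(A,C)\ll (|A||BC|)^{3/2}|B|^{-1/2}+M|A||BC||B|^{-1}.$$

In (b) it is understood that $B\ne\{0\}$ and $C\neq\{0\}$, since the inequality can fail otherwise.

We prove both parts in stronger forms.

**Theorem 1.** *If $|A|\ge2$, then for either sign*
$$|A\pm A|\cdot\min(|AA|,|A:A|)\ \ge\ \tfrac17\min\big(|A|^{5/2},\,p|A|\big).$$

**Theorem 2.** *If $B\ne\{0\}$ and $C\neq\{0\}$, then*
$$\mathsf E(A,C)\ll \frac{|A|^{3/2}|C|^{1/2}|BC|}{|B|^{1/2}}+\frac{|A|^2|C||BC|}{p}.$$

For $|A|\le p^{2/3}$, Theorem 1 shows that both maxima in (a) are at least $\frac13|A|^{5/4}$, the case $|A|=1$ being trivial. This gives (a).

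In Theorem 2, the ratio of the second term to the first is $(|A||B||C|)^{1/2}/p$. Since $|C|\le|BC|$, this ratio is $O(1)$ under the hypothesis of (b), and the first term is at most $(|A||BC|)^{3/2}|B|^{-1/2}$. This gives (b), even without the term containing $M$.

### Previous results and proofs

The proof in [RRS] rests on Rudnev's point-plane incidence theorem [R]. That theorem depends on the Guth–Katz bound for intersecting lines in space [GK]; see Kollár [K] for positive characteristic. De Zeeuw [Z] shortened Rudnev's reduction, but his proof still uses this bound. Mohammadi and Stevens [MS] later reached the exponent $5/4$, up to logarithms, for $|A|\ll p^{1/2}$.

In 2026, Lewko [L] and, independently, Miao and Xie [MX] proved the Szemerédi–Trotter bound $O((mn)^{2/3}+m+n+mn/p)$ for the incidences between $m$ points and $n$ lines. Miao and Xie state it for prime fields, and Yu [Y] presents both proofs over arbitrary fields. Combined with Elekes's argument [E], this bound gives Theorem 1 up to the constant; see the sum-product theorem in [MX]. Theorem 2 also follows from it by a standard calculation. With further additive combinatorics, Lewko obtains the exponent $52/41-\varepsilon$ for $|A|\le p^{41/71}$, and $49/38-\varepsilon$ for $|A|\le p^{1/3}$.

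These two incidence proofs give the simplest previous routes to (a) and (b) that I know. Each constructs an auxiliary polynomial $Q(x,y,z)$, where $z$ stands for a slope, and then intersects it with one of its derivatives.

- **Lewko** passes to the squarefree part of $Q$ and shows that it stays squarefree over $F(z)$. He removes the factors that are constant in a chosen direction and shows that what remains is coprime to its derivative. He then proves a Bézout inequality with multiplicities and counts the exceptional points separately.
- **Miao and Xie** pass to the squarefree part and sort its irreducible factors according to whether $\partial_x+z\partial_y$ annihilates them. One class is handled by a bihomogeneous Bézout theorem, or by a resultant over $F(x)$. The other class descends to a curve in the dual plane and needs a further incidence lemma.

### What is new

The contribution of this paper is the proof, not the exponents. We keep the dimension count of Miao and Xie, proved in full as Step 1 below, and remove the whole factorization and intersection argument.

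The observation that allows this is that the lines in sum-product problems form a few large parallel classes. If a polynomial vanishes on $n$ lines of slope $a$, then its top-degree part is divisible by $(y-ax)^n$. So the top-degree part of $Q$ yields a low-dimensional space of polynomials in **one** variable with many roots of high multiplicity. The degree of a Wronskian bounds these multiplicities.

The argument does not give the general Szemerédi–Trotter theorem, but it gives the case that (a) and (b) need. Sections 2–4 are the complete proof of Theorem 1, and Section 5 proves Theorem 2.

## 2. The Wronskian

The following lemma is classical. It is a weak form of Plücker's formula, and the same argument is used, for example, by Guruswami and Kopparty [GuK]. Its role here was suggested by the nonvanishing step in Stepanov's method for multiplicative subgroups [HBK].

**Lemma 3.** *Let $V\subset F[y]$ be a nonzero vector space of dimension at most $e$, consisting of polynomials of degree less than $D$, where $D\le p$. Let $S\subset F$ be finite. Suppose that for each $a\in S$ the space $V$ contains a nonzero multiple of $(y-a)^{n_a}$. Then*
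$$\sum_{a\in S}n_a\le e(D+|S|).$$

*Proof.* By Gaussian elimination, $V$ has a basis of monic polynomials $f_1,\dots,f_r$ with degrees $d_1<\dots<d_r<D$. Put
$$W=\det\big(f_j^{(i)}\big)_{0\le i<r,\ 1\le j\le r},$$
so that $\deg W\le eD$. The coefficient of $y^{\sum d_j-\binom r2}$ in $W$ is
$$\det\big(d_j(d_j-1)\cdots(d_j-i+1)\big)=\prod_{j<l}(d_l-d_j),$$
since row operations turn this matrix into the Vandermonde matrix $(d_j^{\,i})$. Each factor lies strictly between $0$ and $p$, so $W\ne0$.

Given $a\in S$, change to a basis of $V$ that contains a multiple $f$ of $(y-a)^{n_a}$. This multiplies $W$ by a nonzero constant. Every entry of the column $f,f',\dots,f^{(r-1)}$ vanishes at $a$ to order at least $n_a-e$, and hence so does $W$. Therefore $\sum_{a\in S}(n_a-e)\le\deg W\le eD$. ∎

## 3. Rich lines with few slopes

**Proposition 4.** *Let $k,m$ be positive integers with $k^2\le m\le pk/4$, and let $P\subset F^2$ be a set of $m$ points. Let $L$ be a set of nonvertical lines, each containing at least $k$ points of $P$. If the lines of $L$ have at most $m/k$ distinct slopes, then*
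$$|L|\le 24\,m^2/k^3.$$

*Proof.* Put $e=\lceil 3m/k^2\rceil$ and $D=ek$. The hypotheses give
$$e\le 4m/k^2,\qquad D\le 4m/k\le p.$$
Let $n_a$ be the number of lines in $L$ with slope $a$.

**Step 1: an auxiliary polynomial** (following [MX]). We claim that there is a nonzero $Q\in F[x,y,z]$, of total degree less than $D$ in $x,y$ and of degree less than $e$ in $z$, such that
$$t^e\ \text{ divides }\ Q(u+t,\,v+zt,\,z)\ \text{ in } F[t,z]\qquad\text{for every }(u,v)\in P. \tag{1}$$

The coefficient of $t^i$ in $Q(u+t,v+zt,z)$ is a polynomial in $z$ of degree less than $e+i$, because each new factor $z$ comes with a factor $t$. So (1) consists of at most
$$m\sum_{i=0}^{e-1}(e+i)<\tfrac32e^2m$$
homogeneous linear equations in the coefficients of $Q$. The number of these coefficients is
$$e\binom{D+1}2>\tfrac12e^3k^2\ge\tfrac32e^2m.$$
This proves the claim.

Let $y=ax+b$ be a line of $L$, and let $(u,v)\in P$ lie on it. Substituting $z=a$ and $t=x-u$ in (1) shows that $(x-u)^e$ divides $Q(x,ax+b,a)$. This holds for at least $k$ values of $u$, and $Q(x,ax+b,a)$ has degree less than $ek$. Hence it is the zero polynomial.

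Thus $ax+b$ is a root of $Q(x,y,a)$, viewed as a polynomial in $y$ over the integral domain $F[x]$. By the factor theorem,
$$\prod_b\,(y-ax-b)\quad\text{divides}\quad Q(x,y,a), \tag{2}$$
where the product runs over the $n_a$ lines of $L$ with slope $a$.

**Step 2: the top-degree part.** Let $d$ be the total degree of $Q$ in $x,y$, and let $Q^*$ be the sum of the terms of $Q$ of degree exactly $d$ in $x,y$. Taking the terms of degree $d$ in (2) shows that $Q^*(x,y,a)$ is a multiple, possibly zero, of $(y-ax)^{n_a}$. Put
$$R(y,z)=Q^*(1,y,z)=\sum_{j=0}^{e-1}R_j(y)z^j.$$
Then $R\neq0$, because $Q^*$ is nonzero and homogeneous in $x,y$. Also $\deg R_j<D$, and
$$(y-a)^{n_a}\quad\text{divides}\quad R(y,a). \tag{3}$$

**Step 3: counting.** Every $R(y,a)$ lies in the span $V$ of $R_0,\dots,R_{e-1}$. By (3) and Lemma 3, the slopes $a$ with $R(y,a)\ne0$ account for at most $e(D+m/k)$ lines of $L$.

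Since $R\neq0$ and $\deg_zR<e$, fewer than $e$ slopes have $R(y,a)=0$. Each of them accounts for at most $m/k$ lines, because parallel lines are disjoint. Altogether,
$$|L|\le e\Big(D+\frac{2m}k\Big)\le\frac{4m}{k^2}\cdot\frac{6m}{k}=\frac{24m^2}{k^3}.\qquad∎$$

## 4. Proof of Theorem 1

We use Elekes's configuration [E]. Let $k=|A|\ge2$. Let $B$ be either $A\setminus\{0\}$ or the set of inverses of its elements, so that $AB$ is contained in $AA$ or in $A:A$ respectively. Put
$$P=(A\pm A)\times AB,\qquad m=|P|\ge k^2.$$

Consider the lines
$$y=b(x\mp c),\qquad b\in B,\ c\in A.$$
They are distinct, so there are at least $k(k-1)\ge k^2/2$ of them. They have at most $k\le m/k$ slopes. Each contains the $k$ points $(a\pm c,\,ab)$ of $P$, where $a\in A$.

By Proposition 4, either $m>pk/4$ or $k^2/2\le24m^2/k^3$. In the second case $m\ge k^{5/2}/\sqrt{48}>k^{5/2}/7$. ∎

## 5. Proof of Theorem 2

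This is the standard passage from rich lines to energy. Deleting $0$ from $B$ at most halves $|B|$ and does not enlarge $BC$, so we may assume $0\notin B$. Since $B$ and $C$ both contain nonzero elements, $|B|,|C|\le|BC|$. Put
$$P=A\times BC,\qquad m=|A||BC|.$$
Let $r(s)$ be the number of pairs $(a,c)\in A\times C$ with $a+c=s$, and let $S_k=\{s:r(s)\ge k\}$. We claim that
$$|S_k|\le\frac{24m^2}{|B|k^3}\qquad\text{for every positive integer } k\ge 4m/p. \tag{4}$$

We may assume that $S_k$ is nonempty. Then $k\le\min(|A|,|C|)$, so $k^2\le m$ and $|B|\le m/k$. The $|B||S_k|$ distinct lines
$$y=b(s-x),\qquad b\in B,\ s\in S_k,$$
have $|B|$ slopes. Each contains at least $k$ points of $P$, namely the points $(a,bc)$ with $a+c=s$. Proposition 4 now gives (4).

Put
$$T=\frac{m}{(|A||B||C|)^{1/2}}\ge1,\qquad K=\Big\lceil T+\frac{4m}p\Big\rceil.$$
We use $\sum_k|S_k|=|A||C|$ for the terms with $k\le K$, and (4) for the rest:
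$$\mathsf E(A,C)=\sum_s r(s)^2=\sum_{k\ge1}(2k-1)|S_k|\le 2K|A||C|+\frac{48m^2}{|B|}\sum_{k>K}\frac1{k^2}.$$
Here $K\le 2T+4m/p$, the last sum is at most $1/K\le1/T$, and $m^2/|B|=T^2|A||C|$. Hence
$$\mathsf E(A,C)\le 52\,T|A||C|+\frac{8m|A||C|}{p},$$
which is the stated bound. ∎

## 6. Two remarks

**The set $A+BC$.** The other basic estimate of [RRS], their Theorem 3, is
$$|A+BC|\gg\min\Big((|A||B||C|)^{1/2},\ \frac{|A||B||C|}{\max(|A|,|B|,|C|)},\ p\Big).$$
It also follows directly from Proposition 4. It is trivial if $B$ or $C$ is $\{0\}$. Otherwise $X=A+BC$ satisfies $|X|\ge|B|,|C|$. Apply the proposition with $P=C\times X$, $k=|C|$, and the $|A||B|$ lines $y=bx+a$. Either $|X|>p/4$ or $|A||B||C|\le24|X|^2$, as required.

**The characteristic.** The characteristic is used exactly once, to see that the Vandermonde product in Lemma 3 is nonzero. Some restriction is necessary: for $A=\mathbb F_p$, the left side of Theorem 1 equals $p|A|$.
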